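# Simulation in One Inequality: Short Proofs for the Algebra of Alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** BiKAT is an extension of Kleene algebra with tests for reasoning about pairs of executions. Its main theorem says that a forward or backward simulation holds exactly when there is an alignment witness, a term subject to three inequalities. The existing development treats the two directions separately and builds a new witness for each inference rule. This note shows that the witness can be eliminated: one exists exactly when a single inequality holds, and in relational models that inequality is the simulation property itself. The backward case follows by reversing multiplication, and the simulation rules take a line or two each. A separate short argument proves the law for conditionally aligned loops in every BiKAT, which was left open.

## 1 Introduction

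Many relational requirements on nondeterministic programs have the form $\forall\exists$: each run of one program must be matched by some run of another. Refinement and possibilistic noninterference are examples. Antonopoulos, Koskinen, Le, Nagasamudram, Naumann and Ngo [1] study such requirements in their algebra BiKAT. Their central result is the **witness theorem**: in a relational BiKAT with havoc, a forward or backward simulation holds if and only if it has a valid alignment witness. From it they obtain a logic for each kind of simulation.

The proof in the extended version of [1] consists of four arguments about states, namely soundness and completeness in each direction. Each goes through the three witness conditions. The logics need several more pages, because a rule is justified by constructing a witness for its conclusion and checking the three conditions again.

Most of this work can be avoided. Two of the three conditions together bound the witness from above, and the third is monotone in the witness. So only the bound needs to be tried. Substituting it leaves
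$$R\,\langle c] \;\le\; \langle h|d\rangle\, S\,[h\rangle,$$
where $h$ is havoc, $c$ and $d$ are the programs, and $R$ and $S$ are the pre- and post-relation.

**Contributions.**

- We prove the witness theorem by one line of algebra and one unfolding of definitions (Theorem 1). The algebraic part holds in every BiKAT over a KAT with top.
- We derive the forward and backward logics of [1] together, without constructing witnesses (Theorem 3).
- We prove the expansion law for conditionally aligned loops from the BiKAT axioms alone (Theorem 5). The proof in [1] requires $*$-continuity.

No result of [1] is used. The only background is elementary Kleene algebra.

**Outline.** Sect. 2 explains the inequality on an example and Sect. 3 gives definitions. Sect. 4 proves the main theorem and Sect. 5 derives the logics. Sect. 6, which is independent of those two, treats $\forall\forall$ loop rules. Sect. 7 discusses related work.

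## 2 An Example

Let $c$ be `x:=any` and $d$ be `t:=any`. Let $R$ be true, and let $S$ say that `x` on the left equals `t+1` on the right. Forward simulation holds, since `t` can always be chosen to suit `x`.

The left side of the inequality, $R\langle c]$, runs $c$ on the left state and leaves the right state alone. The right side must reproduce this behaviour in three stages:

1. $\langle h|d\rangle$ moves the left state to wherever $c$ took it, and runs $d$ on the right.
2. $S$ discards the run unless `t` was well chosen.
3. $[h\rangle$ puts the right state back where it started.

The last stage hides the final state of $d$, and so acts as the existential quantifier. The inequality holds just when some run of $d$ survives the second stage.

## 3 Preliminaries

### 3.1 KAT and BiKAT

A **Kleene algebra with tests** (KAT) [2] is an idempotent semiring, ordered by $x\le y \iff x+y=y$, with a Boolean subalgebra of **tests** below $1$. It has an operation $*$ satisfying $1+xx^*=x^*=1+x^*x$ and the **induction** rules
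$$y+xz\le z \Rightarrow x^*y\le z, \qquad y+zx\le z \Rightarrow yx^*\le z .$$
A **top** is a greatest element $h$. It satisfies $1\le h$ and $hh=h$.

A **BiKAT** [1] over an underlying KAT is a second KAT with two homomorphisms $\langle -]$ and $[-\rangle$ from the first, such that
$$\langle x]\,[y\rangle=[y\rangle\,\langle x]. \tag{LRC}$$
Its tests are called **bitests**. We write $\langle x|y\rangle$ for $\langle x][y\rangle$, so that $\langle x|y\rangle\langle u|v\rangle=\langle xu|yv\rangle$.

In a **relational** BiKAT, underlying elements are relations on a set $\Sigma$, and elements of the BiKAT are relations on $\Sigma\times\Sigma$. The operations are the usual ones. The element $\langle x]$ acts as $x$ on the left state and as the identity on the right, and $[x\rangle$ does the reverse. A bitest $R$ is a set of state pairs, viewed as a sub-identity, and we write $\sigma R\sigma'$ for membership. The **full** relational BiKAT contains all relations and all tests. Its underlying top is **havoc**, the relation $\Sigma\times\Sigma$.

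### 3.2 Simulations and Witnesses

Fix underlying elements $c,d$ and bitests $R,S$. In a relational BiKAT, **forward simulation** and **backward simulation** for $(c,d,R,S)$ mean, respectively,
$$\forall\sigma,\sigma',\tau.\;\; \sigma R\sigma'\wedge\sigma c\tau \;\Rightarrow\; \exists\tau'.\; \sigma' d\tau'\wedge\tau S\tau',$$
$$\forall\sigma,\tau,\tau'.\;\; \sigma c\tau\wedge\tau S\tau' \;\Rightarrow\; \exists\sigma'.\; \sigma R\sigma'\wedge\sigma' d\tau'.$$

Suppose the underlying KAT has a top $h$. Following [1], a witness $W$ is **f-valid** if it satisfies the conditions on the left below, and **b-valid** if it satisfies those on the right.
$$\begin{array}{llcl}
\text{(WC)} & RW\le RWS &\qquad& WS\le RWS\\
\text{(WO)} & R\langle c]\le W[h\rangle && \langle c]S\le [h\rangle W\\
\text{(WU)} & RW\le\langle h|d\rangle && WS\le\langle h|d\rangle
\end{array}$$

## 4 Characterizing Simulation

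We give names to two inequalities:
$$c\mid d: R\rightharpoonup S \quad\text{means}\quad R\langle c]\le\langle h|d\rangle\,S\,[h\rangle, \tag{F}$$
$$c\mid d: R\leftharpoonup S \quad\text{means}\quad \langle c]S\le[h\rangle\,R\,\langle h|d\rangle. \tag{B}$$

**Theorem 1 (witness theorem).** *Consider a BiKAT over a KAT with top $h$.*

*(a) An f-valid witness exists iff (F) holds, and then $\langle h|d\rangle S$ is one. A b-valid witness exists iff (B) holds, and then $R\langle h|d\rangle$ is one.*

*(b) If the BiKAT is relational, (F) implies forward simulation and (B) implies backward simulation. The converses hold if $h$ is a symmetric relation, in particular if it is havoc.*

Together, (a) and (b) give forward witness soundness, backward witness soundness, and witness completeness [1, Sect. 7.2].

*Proof.* (a) If $W$ is f-valid, multiply (WO) on the left by $R$, then apply (WC) and (WU):
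$$R\langle c]\;\le\; RW[h\rangle\;\le\; RWS[h\rangle\;\le\;\langle h|d\rangle S[h\rangle .$$
Conversely, take $W=\langle h|d\rangle S$. Then (WC) holds because $SS=S$, (WU) holds because $R,S\le1$, and (WO) is (F).

(b) The left side of (F) consists of the steps from $(\sigma,\sigma')$ to $(\tau,\sigma')$ with $\sigma R\sigma'$ and $\sigma c\tau$. For such a step, $\sigma h\tau$ is automatic. So the step belongs to the right side iff
$$\exists\tau'.\;\;\sigma' d\tau'\;\wedge\;\tau S\tau'\;\wedge\;\tau' h\sigma'.$$
This is the conclusion of forward simulation with the extra conjunct $\tau'h\sigma'$. When $h$ is symmetric, that conjunct follows from $\sigma'd\tau'$.

For the backward statements, reverse the multiplication in both KATs. The axioms are symmetric, so the result is a BiKAT, the **opposite** one. By (LRC), $\langle x|y\rangle$ is unchanged. Thus b-validity and (B) for $(c,d,R,S)$ are exactly f-validity and (F) for $(c,d,S,R)$ in the opposite. The opposite of a relational BiKAT is again relational, by replacing every element with its converse. This fixes the bitests and turns backward simulation for $(c,d,R,S)$ into forward simulation for $(c^\circ,d^\circ,S,R)$. ∎

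**Remark (the hypothesis on top).** Completeness is stated in [1] for a KAT with top, but the proof there uses that top relates any two states. Theorem 1 covers that case. Some such hypothesis is necessary.

Take $\Sigma=\{0,1\}$ and let $h$ be $\le$. Admit all subrelations of $h$ in the underlying KAT, and all subrelations of $\langle h|h\rangle$ in the BiKAT. Let $c$, $R$ and $S$ be the identity elements, and let $d$ send both states to $1$. Forward simulation holds because $d$ is total. But (F) fails, since the right state cannot return to $0$. By (a), there is no witness.

## 5 Logics of Forward and Backward Simulation

Throughout this section, the underlying KAT has a top $h$.

### 5.1 Core Rules

**Lemma 2.** *The following hold in every such BiKAT.*

- **(Order)** *The judgment $c\mid d:R\rightharpoonup S$ is preserved by decreasing $c$ or $R$, and by increasing $d$ or $S$. It is closed under sums in $c$, and under sums in $R$.*
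- **(Test)** *For tests $e,e'$, if $R\langle e]\le[e'\rangle S$ then $e\mid e':R\rightharpoonup S$.*
- **(Any)** *If $1\le[y\rangle S[y\rangle$ then $x\mid y:1\rightharpoonup S$.*
- **(Seq)** *If $a\mid b:P\rightharpoonup R$ and $c\mid d:R\rightharpoonup S$ then $ac\mid bd:P\rightharpoonup S$.*
- **(Star)** *If $c\mid d:P\rightharpoonup P$ then $c^*\mid d^*:P\rightharpoonup P$.*

*Proof.* (Order) is visible from the form of (F), and (Test) follows from $1\le h$. For (Any),
$$\langle x]\le\langle x][y\rangle S[y\rangle\le\langle h|y\rangle S[h\rangle.$$

The other two rest on one calculation. If $c\mid d:R\rightharpoonup S$, then for any $b$,
$$\begin{array}{cll}
& \langle h|b\rangle R\,[h\rangle\langle c] \\
= & \langle h|b\rangle R\,\langle c][h\rangle & \text{(LRC)}\\
\le & \langle h|b\rangle\langle h|d\rangle S\,[h\rangle[h\rangle & \text{hypothesis}\\
= & \langle h|bd\rangle S\,[h\rangle & hh=h.
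\end{array}$$
For (Seq), the first premise says that $P\langle ac]$ is below the first line. For (Star), let $Y=\langle h|d^*\rangle P[h\rangle$. Then $P\le Y$, and the calculation with $b=d^*$ gives $Y\langle c]\le Y$. Induction yields $P\langle c]^*\le Y$. ∎

Applying the lemma to the opposite BiKAT gives the rules for $\leftharpoonup$:

- (Seq) and (Star) keep their form.
- In (Order), the roles of $R$ and $S$ are exchanged.
- (Test) infers $e\mid e':R\leftharpoonup S$ from $\langle e]S\le R[e'\rangle$.
- (Any) infers $x\mid y:R\leftharpoonup1$ from $1\le[y\rangle R[y\rangle$.

### 5.2 Derived Rules

For tests $e,e'$, put $E=\langle e|e'\rangle$ and $N=\langle\neg e|\neg e'\rangle$. As usual, a conditional is $ec+\neg e\,d$ and a loop is $(ec)^*\neg e$. The rules of [1, Sect. 7.4] are the following, where $\triangleright$ is either $\rightharpoonup$ or $\leftharpoonup$.

| Rule | Premises | Conclusion |
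|---|---|---|
| eSeq, bSeq | $c\mid c':P\triangleright R$ and $d\mid d':R\triangleright Q$ | $cd\mid c'd':P\triangleright Q$ |
| eIf, bIf | $c\mid c':PE\triangleright Q$ and $d\mid d':PN\triangleright Q$ | $ec+\neg e\,d\mid e'c'+\neg e'd':P\triangleright Q$ |
| eWh, bWh | $c\mid c':PE\triangleright P$ | $(ec)^*\neg e\mid(e'c')^*\neg e':P\triangleright PN$ |
| eWhL | $P[e'\rangle\le\langle e]$, $\;c\mid c':PE\rightharpoonup P$, $\;c\mid1:P\langle e]\rightharpoonup P$ | as for eWh |
| eConseq | $R\le P$, $\;c\mid d:P\rightharpoonup Q$, $\;Q\le S$ | $c\mid d:R\rightharpoonup S$ |
| bConseq | $P\le R$, $\;c\mid d:P\leftharpoonup Q$, $\;S\le Q$ | $c\mid d:R\leftharpoonup S$ |
| eDisj | $c\mid d:P\rightharpoonup Q$ and $c\mid d:R\rightharpoonup Q$ | $c\mid d:P+R\rightharpoonup Q$ |
| bDisj | $c\mid d:P\leftharpoonup Q$ and $c\mid d:P\leftharpoonup R$ | $c\mid d:P\leftharpoonup Q+R$ |
| enAss, eHav | $1\le[y\rangle R[y\rangle$ | $x\mid y:1\rightharpoonup R$ |
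| bnAss | $1\le[y\rangle R[y\rangle$ | $x\mid y:R\leftharpoonup1$ |

The forward rules eIf and eWh have the side condition $P\le E+N$, which their backward versions lack. In the last two rows, [1] takes $x,y$ to be nondeterministic assignments or havoc. Here they are arbitrary.

**Theorem 3.** *In every BiKAT over a KAT with top, these rules hold for (F) and (B). Hence valid witnesses for the premises yield a valid witness for the conclusion. Read as rules about forward and backward simulation, they are sound in every relational BiKAT.*

*Proof.* All but the conditional and loop rules are instances of Lemma 2 or its opposite. For the rest, (Test) gives
$$e\mid e':P\triangleright PE \qquad\text{and}\qquad \neg e\mid\neg e':P\triangleright PN. \tag{1}$$
For $\leftharpoonup$ this needs no assumption. For $\rightharpoonup$ it needs $P\langle e]=PE$ and $P\langle\neg e]=PN$, respectively, and both follow from $P\le E+N$.

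*Conditionals.* Compose (1) with the premises by (Seq). By (Order), enlarge both right programs to $e'c'+\neg e'd'$, and then add the left programs.

*Loops.* Compose the first half of (1) with the premise, apply (Star), and compose with the second half of (1).

*Rule eWhL.* (Test) gives $e\mid1:P\rightharpoonup P\langle e]$. With the last premise, (Seq), (Star) and (Order) give $(ec)^*\mid(e'c')^*:P\rightharpoonup P$. The first premise implies $P\langle\neg e]=PN$, so we can compose with the second half of (1). The middle premise is not needed.

The claim about witnesses is Theorem 1(a). For soundness, note that simulations and side conditions depend only on the relations that occur in them. We may therefore pass to the full relational BiKAT on the same states. There, by Theorem 1(b), (F) and (B) are the two simulations. ∎

## 6 Loops in Relational Hoare Logic

The $\forall\forall$ judgment $c\mid c':P\leadsto Q$ means $P\langle c|c'\rangle\neg Q=0$. The substantial part of its logic in [1, Sect. 6] concerns loops. There the lockstep rule and the conditionally aligned rule each have their own expansion law, and the second law is proved only for $*$-continuous BiKATs. One short lemma serves for both rules.

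We use the following standard laws of Kleene algebra [2, 3]:
$$(x+y)^*=x^*\big(1+y(x+y)^*\big), \tag{2}$$
$$xz\le zy\Rightarrow x^*z\le zy^*, \qquad zx\le yz\Rightarrow zx^*\le y^*z. \tag{3}$$
By (3), elements that commute also commute with each other's stars.

The lemma says that any state-dependent schedule for two commuting loops can be followed until one loop is finished. Nothing is assumed about how the scheduling tests interact with the loop bodies.

**Lemma 4.** *In any KAT, suppose $ab=ba$. Let $L,R,J$ be tests with $L+R+J=1$, and suppose $La+Rb+Jab\le D$. Then $a^*b^*\le D^*(a^*+b^*)$.*

*Proof.* Let $I=D^*(a^*+b^*)$. We have
$$\begin{array}{cll}
& b^*a\\
= & (Rb)^*\,(1+\neg R\,b\,b^*)\,a & \text{(2), with } b=Rb+\neg R\,b\\
= & (Rb)^*\,(a+\neg R\,ab\,b^*) & ab=ba\\
\le & D^*(a+Db^*) & \neg R\le L+J,\;\; bb^*\le b^*\\
\le & I.
\end{array}$$
Hence $Ia=D^*a^*a+D^*b^*a\le I$. Since also $b^*\le I$, induction gives $a^*b^*=b^*a^*\le I$. ∎

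Now fix two loops and bitests $Q,R$, and put
$$a=\langle ec],\qquad b=[e'c'\rangle,\qquad p=\langle\neg e],\qquad q=[\neg e'\rangle,$$
$$D=Qa+Rb+\neg Q\neg R\,ab+\neg Q\,aq+\neg R\,pb .$$
With $E$ and $N=pq$ as in Sect. 5.2, the rule caWh of [1] infers
$$(ec)^*\neg e\mid(e'c')^*\neg e':P\leadsto PN$$
from the side condition $P\le E+N+Q\langle e]+R[e'\rangle$ and the premises
$$c\mid1:PQ\langle e]\leadsto P,\qquad 1\mid c':PR[e'\rangle\leadsto P,\qquad c\mid c':PE\neg Q\neg R\leadsto P.$$
The lockstep rule dWh is the case $Q=R=0$.

**Theorem 5.** *Every BiKAT satisfies the expansion law*
$$\langle(ec)^*\neg e\,|\,(e'c')^*\neg e'\rangle=D^*pq,$$
*and caWh is sound in every BiKAT.*

*Proof.* By (LRC), the left side is $a^*b^*pq$. From $D\le a+b+ab$ we get $Da^*b^*\le a^*b^*$, so $D^*\le a^*b^*$. This proves $\ge$.

For $\le$, Lemma 4 with $L=Q$ and $J=\neg Q\neg R$ gives
$$a^*b^*pq\le D^*(a^*pq+b^*pq).$$
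Splitting on $Q$ shows $aq\le D$, so $aq=qaq\le qD$. By (3), $a^*q\le qD^*\le D^*$, and therefore $a^*pq\le D^*pq$. Symmetrically, $b^*pq\le D^*pq$. The law follows.

For the rule, the premises say that $PX\neg P=0$ for the first three summands $X$ of $D$. The side condition gives $PX=0$ for the last two. Thus $PD\le DP$, so $PD^*\le D^*P$ by (3). Finally,
$$PD^*N\,\neg(PN)\le D^*PN\,\neg(PN)=0. \qquad ∎$$

## 7 Discussion

### 7.1 Related Work

BiKAT, the witness conditions, and the rules of Sects. 5.2 and 6 are taken from [1], where conditional alignment is traced to Beringer [4]. The closest antecedent of Theorem 1 is the completeness proof in the extended version of [1]. It already uses a fixed witness, $R\langle c|d\rangle S$, and verifies it in relational models. The trailing havoc in (F) comes from their condition (WO). The step taken here is to collapse the three conditions algebraically, before looking at states, and to reason with the resulting inequality.

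To express simulation without witnesses, [1] uses a third execution and a projection (TriKAT). It asks whether this might lead to an algebraic generalization of witness completeness. Theorem 1(a) is such a generalization, and two executions suffice.

The use of top to hide one end of an execution comes from algebraic accounts of incorrectness logic, by O'Hearn [5] and by Zhang, Azevedo de Amorim and Gaboardi [6]. In (F), it is applied to one component of a pair. Halving proofs by passing to the opposite algebra is also an established technique [7, 8].

Relation algebra expresses forward simulation as $R^\circ c\subseteq dS^\circ$, from which semantic rules for sequence and iteration follow easily [9]. That formula needs converse, and it treats $R$ and $S$ as actions. So it does not by itself justify rules about witnesses in an abstract BiKAT.

Later work on $\forall\exists$ alignment [10, 11] develops richer logics and proves them sound for particular program semantics. We know of no shorter proof of the witness theorem than that of [1] in this literature, and of no earlier proof of the expansion law without $*$-continuity. The case $L=R=0$ of Lemma 4 appears in the appendix of [1].

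### 7.2 Future Work

Theorem 1(a) also applies to trace models, where it reveals an obstacle. Havoc cannot erase steps from a trace. Let $c$, $R$ and $S$ be $1$, and let $d$ contain only one-step traces, at least one from each state. Simulation holds, but (F) fails, because every right trace on its right side has a step. So the extension of completeness to full trace models, suggested informally in [1], needs different witness conditions. It would be useful to find conditions that retain the simplicity of (F).
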